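# Exact Convergence Rates of Adaptive False Discovery Rate Controlling Procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plug-in versions of the Benjamini-Hochberg procedure gain power by estimating the $p$-value density at 1. For kernel estimators, Neuvial (2013) proved that the False Discovery Proportion (FDP) converges at rate $m^{-k/(2k+1)}/\eta_m$, where $m$ is the number of tests, $k$ is a known order of smoothness and $\eta_m\to0$.

We determine the best performance available to any procedure that controls the False Discovery Rate (FDR) under independence. For every non-increasing density that is not constant near 1, we obtain the optimal mean squared error of the FDP and the optimal mean squared shortfall in power, with their exact constants. No smoothness is assumed. We then construct a data-driven procedure with finite-sample FDR control. It is within a factor $1+\varepsilon$ of the optimum for all densities with a power-law behavior at 1, and within a factor $O(\log m)$ for all densities. For the FDP, neither factor can be improved. We also prove Neuvial's conjecture that the density at 1 cannot be estimated at the parametric rate.

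**Keywords:** Multiple testing, False Discovery Rate, plug-in procedures, power, exact constants, adaptation, lower bounds.

## 1. Introduction

The procedure of Benjamini and Hochberg (1995), or BH procedure, is conservative by a factor $\pi_0$, the proportion of true null hypotheses. Plug-in procedures compensate by running it at level $\alpha/\hat\pi$, where $\hat\pi$ estimates $\pi_0$. When the $p$-value density $g$ is non-increasing, the largest null proportion compatible with $g$ is $g(1)$, so this is the natural quantity to estimate.

Neuvial (2013) studied kernel estimators of $g(1)$. His main result is a central limit theorem for the threshold and the FDP at rate $m^{-k/(2k+1)}/\eta_m$, when $g$ is $k$ times differentiable at 1. It requires $k$ to be known, and it does not give FDR control for finite $m$. Later work obtained finite-sample control for data-driven estimators (MacDonald et al., 2019; Gao, 2023). Gao and Roquain (2026) also proved power optimality within a class of plug-in procedures. To our knowledge, the best rate among all FDR controlling procedures has not been identified.

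This paper identifies that rate and its constant at each fixed density, and determines how closely a single procedure can approach them. The optimal estimator is an exponential function of a kernel-type statistic. The optimal rate depends on how fast $g$ approaches $g(1)$, and further smoothness does not help.

## 2. Background and notation

### 2.1 Settings

We use the unconditional setting of Neuvial (2013). The pairs $(H_i,p_i)$ are independent and identically distributed, with $\mathbb P(H_i=0)=\pi_0\in(0,1)$. Given $H_i=0$, $p_i$ is uniform. Given $H_i=1$, it has a density $g_1$ that is positive, continuous and non-increasing on $(0,1)$. We write $g=\pi_0+(1-\pi_0)g_1$, and $G,G_1$ for the distribution functions. Values at 0 and 1 are limits, and $a=g(1)$.

The level $\alpha$ lies above the critical value of the plug-in procedure:
$$a/g(0)<\alpha<a .\tag{1}$$
The equation $G(\tau)=a\tau/\alpha$ then has a unique solution $\tau\in(0,1)$, and $g(\tau)<a/\alpha$.

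### 2.2 Error rates and power

A procedure selects, for each $m$, a rejection set $\mathcal R$ of size $R_m$ from $p_1,\dots,p_m$. It may be randomized, and need not be based on a threshold. Its FDP and power are
$$\mathrm{FDP}_m=\frac{\sum_{i\in\mathcal R}(1-H_i)}{R_m\vee1},\qquad \Pi_m=\frac{\sum_{i\in\mathcal R}H_i}{(\sum_{i\le m}H_i)\vee1},$$
and its FDR is $\mathbb E[\mathrm{FDP}_m]$.

**Definition 1.** A procedure is *valid* if its FDR is at most $\alpha$ for all $m$ and all $(\pi_0,g_1)$ as above. It is *strongly valid* if this holds for all deterministic $(H_i)$ and all independent $p$-values that are uniform under the null. It is *non-degenerate* at $g$ if $\mathbb P(R_m\ge cm)\to1$ for some $c>0$.

### 2.3 Plug-in procedures

Let $\widehat G$ be the empirical distribution function of the $p$-values, and let $w_0=w_0(m)\in[0,1)$ tend to 0. The plug-in procedure based on $\hat\pi$ rejects the $p$-values not exceeding
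$$\hat\tau=\max\{t\in[0,1-w_0]:\widehat G(t)\ge\hat\pi t/\alpha\}.$$
If $\hat\pi\to a$, then $(\mathrm{FDP}_m,\hat\tau,\Pi_m)$ tends to $(q,\tau,\Pi_\infty)$, where $q=\pi_0\alpha/a$ and $\Pi_\infty=G_1(\tau)$. Put $\chi=a\tau/(a-\alpha g(\tau))$. We assess an arbitrary procedure through the normalized risks
$$\mathcal E_m=\frac{\mathbb E(\mathrm{FDP}_m-q)^2}{q^2},\qquad \mathcal S_m=\frac{\mathbb E(\Pi_\infty-\Pi_m)_+^2}{\chi^2g_1(\tau)^2}.$$

### 2.4 The rate associated with a density

Let $f(h)=g(1-h)/a-1$, a non-decreasing function with $f(0)=0$. We call $g$ *flat* if $f$ vanishes near 0. For $r>0$, set
$$A_0(r)=\mathrm{Leb}\{f<r\},\qquad A_j(r)=\int_0^1(r-f(h))_+^j\,dh\quad(j=1,2).$$
For real $m>0$, define $r_m$, $\sigma_m$ and $h_m$ by
$$ma\,r_mA_1(r_m)=1,\qquad \sigma_m^2=ma\,A_2(r_m),\qquad h_m=\frac1{ma\,r_m^2}=\frac{A_1(r_m)}{r_m}.\tag{2}$$
The first equation has a unique solution, because $rA_1(r)$ increases continuously from 0 to $\infty$. The following facts are immediate.

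- We have $r_m\to0$, $\sigma_m^2\le1$ and $h_m\le A_0(r_m)\le1$. In particular, $f\le r_m$ on $[0,h_m)$.
- The sequence $h_m$ is non-increasing, so $r^2_{m/\log m}\le r_m^2\log m$ for $m\geq3$.
- If $g$ is not flat, then $A_0(r_m)\to0$ and $mr_m^2\to\infty$.
- If $f=0$ on $[0,h]$, then $r_m^2\le1/(mah)$.

An important special case is
$$f(h)\sim ch^\beta\quad\text{as }h\to0,\text{ for some }c,\beta>0.\tag{Pow}$$
It holds with $\beta=k$ when the first non-zero derivative of $g$ at 1 has order $k$. Under (Pow), integration gives
$$r_m\sim\left(\frac{(\beta+1)c^{1/\beta}}{\beta am}\right)^{\beta/(2\beta+1)},\qquad\sigma_m^2\to\sigma^2:=\frac{2\beta}{2\beta+1}.\tag{3}$$

### Organization of the paper

Section 3 deals with estimators of $g(1)$. Section 4 states the main results, and Section 5 applies them to standard models. Section 6 discusses their scope. The proofs are in the appendices.

## 3. Non-parametric estimators of $\pi_0$

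### 3.1 The parametric rate is out of reach

Nguyen and Matias (2014) ruled out a parametric quadratic risk in the non-flat case, but left open the existence of a $\sqrt m$-consistent estimator. Neuvial (2013, Section 6.2) conjectured that none exists. The conjecture holds even among smooth densities.

**Proposition 2.** *Let $\mathcal D$ be the Baire space of $C^\infty$ densities with $g>0$ and $g'<0$ on $[0,1]$, with the $C^\infty$ topology. For any estimators $\hat\pi_m$, the set of $g\in\mathcal D$ at which $\sqrt m(\hat\pi_m-g(1))$ is bounded in probability is meager. In particular, it is not all of $\mathcal D$.*

### 3.2 Window estimators

Let $N(h)=\#\{i\le m:p_i>1-h\}$. Fix $w_0\in(0,1)$ and put $w_j=2^{-j}w_0$.

**Definition 3.** A *window estimator* is built from three objects:

1. a bounded stopping time $J$ for the sequence $(N(w_j))_{j\ge0}$;
2. a width $w\in(0,w_J]$ determined by $N(w_0),\dots,N(w_J)$;
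3. a positive symmetric function $\Psi$ of finite families of points of $[0,1]$, which does not decrease when a point is added. Its choice may depend on *the counts* $N(w_0),\dots,N(w_J),N(w)$.

Let $M=N(w)+1$, and let $x$ be the family of the $(1-p_i)/w$ with $p_i>1-w$. The estimator is
$$\hat\pi=\frac{C\,\Psi(x)}{mw},\qquad C=1\vee\max_{0\le n<M}(n+1)\,\mathbb E\frac1{\Psi(U_1,\dots,U_n)},$$
where the expectation is over independent uniform variables $U_i$ only.

**Proposition 4.** *The plug-in procedure based on a window estimator is strongly valid.*

Our choice of $\Psi$ has parameters $b\ge0$, $r\ge0$, $\Delta>0$ and a function $u:[0,1]\to[0,r]$. With $\bar u=\int_0^1u$ and $\bar M=M/(1+b)$, it is
$$\Psi(x)=\min\{\bar M(1+Y(x)),\ M(1+\Delta),\ V(x)\},\qquad Y(x)=\frac{r\prod_i(1+u(x_i))}{(1+\bar u)^{\bar M(1+r)}}.\tag{4}$$
Here either $V\equiv\infty$, or $\Delta^2\le(\log m)/M$ and
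$$V(x)=\inf_{0<s\le1}s^{-1}\left(\sqrt{\#\{i:x_i<s\}}+8\sqrt{\log m}\right)^2.\tag{5}$$
The factor $1/(1+b)$ removes the anticipated bias of the count $M$. The term $Y$ then adds the margin needed for FDR control. The other two terms of the minimum protect against a poor choice of parameters.

### 3.3 A data-driven choice

Fix $\kappa\ge1$. For $m<16$, the procedure $\mathcal P^\kappa$ is the BH procedure. For $m\ge16$, it uses (4) and (5), with $w_0=1/\log m$ and the following parameters.

1. Let $M_j=N(w_j)+1$, $d_j=M_{j-1}/(2M_j)-1$ and $\ell_m=\sqrt{\log m\,\log\log m}$. Let $J$ be the first $j\ge1$ such that $d_j\sqrt{M_j}\le\ell_m$. It is bounded, since $M_j<M_{j-1}/2$ for $1\le j<J$. Put $\Delta=\sqrt{(\log m)/M_J}$.

2. If $0<d_J<1$, put
$$\hat\beta=\frac{\log d_J}{\log w_J},\qquad\hat f(h)=\frac{\hat\beta+1}{2^{\hat\beta}-1}\,h^{\hat\beta},$$
and let $\hat h>0$ solve $(M_J/w_J)\,\hat h\,\hat f(\hat h)^2=1+1/\hat\beta$. Set
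$$w=\kappa\hat h,\quad r=\hat f(\hat h),\quad u(x)=r\big(1-(\kappa x)^{\hat\beta}\big)_+,\quad b=\hat f(w)/(\hat\beta+1).$$

3. Keep these values if they are defined, $J\ge2$, $w_J/\log m\le w\le w_J$ and $b\le\Delta$. Otherwise use the default values $w=w_J$ and $b=r=u=0$.

**Connection to earlier estimators.** For $\Psi(x)=1+\#x$ and a fixed window, Definition 3 gives the estimator of Storey et al. (2004). Several ingredients of our construction are borrowed.

- Proposition 4 combines the leave-one-out argument of Benjamini et al. (2006) and Blanchard and Roquain (2009) with the stopping-time argument of MacDonald et al. (2019) and Gao (2023). Gao and Roquain (2026) also use a normalizing constant to secure FDR control.
- The cap (5) is an upper confidence bound in the spirit of Hengartner and Stark (1995) and Genovese and Wasserman (2004).
- Step 1 is a rule of Lepski's type. Extrapolating from such a rule to an optimal bandwidth is an idea used by Drees and Kaufmann (1998) for tail index estimation.

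## 4. Convergence rates of FDR controlling procedures

### 4.1 Plug-in procedures

We first reduce the study of a plug-in procedure to that of its estimator. Ditzhaus and Janssen (2019) give related moment formulas for the FDP.

**Proposition 5.** *Let $\mathbf v=(q,\chi,\chi g_1(\tau))$. There are a bounded function $\omega$ with $\omega(x)\to0$ as $x\to0$, and variables $\xi_m$ with $\mathbb E\xi_m^2=O(1/m)$, such that for large $m$ and every estimator $\hat\pi=a(1+D)$,*
$$\big\|(\mathrm{FDP}_m,\hat\tau,\Pi_m)-(q,\tau,\Pi_\infty)+D\mathbf v\big\|\le\omega(D)|D|+\xi_m .$$
*The same holds when $a$ is replaced throughout by any number satisfying (1).*

This contains the limit theorems of Neuvial (2013) for plug-in procedures, without his condition $h=o(1/\log\log m)$ on the bandwidth.

It also removes $\eta_m$. Suppose $g$ is $k$ times differentiable at 1, and let $K$ be a bounded kernel of order $k$ supported on $[-1,0]$. By Taylor's formula, the kernel estimator with bandwidth $h$ has bias $o(h^k)$. For $h=m^{-1/(2k+1)}$, Lindeberg's theorem and Proposition 5 give
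$$m^{k/(2k+1)}(\mathrm{FDP}_m-q)\rightsquigarrow\mathcal N\Big(0,\ \frac{q^2}{a}\int K^2\Big).\tag{6}$$
The factor $\int K^2$ is missing from the variance stated in that paper.

### 4.2 The optimal risk

The main result compares all valid procedures at one fixed density.

**Theorem 6 (Exact optimal risk).** *Assume that $g$ is not flat.*

1. *Every valid procedure satisfies $\mathcal S_m\ge(1-o(1))\,r_m^2e^{-\sigma_m^2}$. If it is non-degenerate at $g$, it also satisfies $\mathcal E_m\ge(1-o(1))\,r_m^2e^{-\sigma_m^2}$.*
2. *There is a strongly valid plug-in procedure, depending on $g$ and non-degenerate at $g$, for which $\mathcal E_m\sim\mathcal S_m\sim r_m^2e^{-\sigma_m^2}$.*

Since $mr_m^2\to\infty$, the loss of the parametric rate observed by Neuvial affects all valid procedures, at every non-flat density.

The theorem also shows that kernels of high order are incompatible with FDR control. If (Pow) holds and $g$ is $k>\beta$ times differentiable at 1, the procedure in (6) has $\mathcal E_m=O(m^{-2k/(2k+1)})=o(r_m^2)$. It is therefore not valid.

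The lower bound uses the change of measure of Chapman and Robbins (1951); see also Brown and Low (1996) and Derumigny and Schmidt-Hieber (2023). Benchmarks attached to a single monotone function appear in Cai et al. (2013), for confidence intervals.

### 4.3 Adaptation

**Theorem 7 (Adaptive procedure).** *For each $\kappa\ge1$, the procedure $\mathcal P^\kappa$ is strongly valid and has the following properties.*

1. *At every $g$, it is non-degenerate, and $\mathcal E_m+\mathcal S_m=O(r_{m/\log m}^2)=O(r_m^2\log m)$.*
2. *Under (Pow), let $\rho=\beta/((\beta+1)\kappa)$. Then*
$$r_m^{-1}\big[(\mathrm{FDP}_m,\hat\tau,\Pi_m)-(q,\tau,\Pi_\infty)\big]\rightsquigarrow-\Big(\sqrt\rho\,Z_1+e^{\sqrt{\sigma^2-\rho}\,Z_2-(3\sigma^2-\rho)/2}\Big)\mathbf v,$$
*where $Z_1,Z_2$ are independent standard Gaussian variables. Moreover $\mathcal E_m\sim(e^{-\sigma^2-\rho}+\rho)\,r_m^2$, and*
$$\limsup_m\frac{\max(\mathcal E_m,\mathcal S_m)}{r_m^2e^{-\sigma_m^2}}\le1+\frac e\kappa .$$

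Suppose the first non-zero derivative of $g$ at 1 has order $k$. We then obtain a limit law at the exact rate $m^{-k/(2k+1)}$, without knowing $k$ and with finite-sample FDR control.

One would like a single procedure attaining the bound of Theorem 6 at every density. None exists, and both losses in Theorem 7 are necessary for $\mathcal E_m$. Fix $0<\alpha<\pi_0<1$. Let $\mathcal G$ be the set of continuous non-increasing densities on $[0,1]$ with $\pi_0<g(1)<\alpha g(0)$. With the uniform norm, it is a Baire space.

**Theorem 8 (Limits of adaptation).**

1. *For any procedure, all $g$ outside a meager subset of $\mathcal G$ are non-flat and have the following property: if the procedure is non-degenerate at $g$, then*
$$\limsup_m\frac{\mathcal E_m}{r_m^2\log m}\ge\frac{\pi_0}{200}.$$
2. *Let $\beta>0$. No valid procedure is non-degenerate with $\mathcal E_m\sim r_m^2e^{-\sigma_m^2}$ at all $g\in\mathcal G$ that satisfy (Pow) with exponent $\beta$.*

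The logarithm in part 1 is the phenomenon found by Lepski (1990) in pointwise estimation, and the proof adapts the argument of Brown and Low (1996). For one-sided tests on $\inf g$, where no moments are involved, Armstrong (2015) showed that adaptation costs only an iterated logarithm.

**Remark 9 (Why mean squares are used).** Limit laws alone do not detect the cost of FDR control. In (6), take $w_0=h$. Replace the kernel estimator by its maximum with $(1-1/\log m)(N(h)+1)/(mh)$, and reject nothing with probability $1/\log m$. The proof of Proposition 4 shows that this procedure is strongly valid. It agrees with the original one with probability tending to 1, so (6) still holds. Yet its risk $\mathcal E_m$ is at least $1/\log m$.

## 5. Application to location and Student models

Consider the models of Neuvial (2013, Section 5), with location or non-centrality parameter $\theta>0$. Appendix A establishes the following values.

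| Model | Behavior at 1 | Rate $r_m$ | $\lim\sigma_m^2$ |
|---|---|---|---|
| Two-sided Gaussian or Student | $\beta=2$ | $\asymp m^{-2/5}$ | $4/5$ |
| Two-sided Laplace | $\beta=1$ | $\asymp m^{-1/3}$ | $2/3$ |
| One-sided Student, $\nu$ degrees of freedom | $\beta=2/\nu$ | $\asymp m^{-2/(\nu+4)}$ | $4/(\nu+4)$ |
| One-sided Gaussian | slower than any power | $\sim\frac{1-\pi_0}{\pi_0}e^{3\theta^2/2-\theta\sqrt{2\log m}}$ | $0$ |

The procedure $\mathcal P^\kappa$ attains the optimal rate in every row. In the last row this follows from Theorem 7(1), because $r_{m/\log m}\sim r_m$.

For the one-sided Gaussian model, Neuvial noted that kernel estimators are slower than $m^{-1/3}$. We find that no valid non-degenerate procedure has a polynomial rate. For the one-sided Student model, his paper asserts that $g_1$ is infinitely differentiable at 1. This overlooks the quantile transformation: $g_1$ is not differentiable at 1 when $\nu>2$.

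## 6. Concluding remarks

Theorems 6 to 8 give the optimal risk at every non-flat density, and the price of not knowing that density. They do not give the exact constant for flat densities, such as the one-sided Laplace model, where Storey's estimator with a suitable fixed window already has the parametric rate. Nor do they give the best constant in front of $\log m$.

Validity is required here for all non-increasing alternatives. Faster rates may be available if it is required only within a structured family, such as the Gaussian mixtures of Cai and Jin (2010). Finally, the numerical constants in $\mathcal P^\kappa$ were chosen to simplify the proofs, and we have not studied its power for moderate $m$.

## Appendix A. Calculations in specific models

**Two-sided Gaussian and Laplace models.** In the Gaussian model, $g_1(1-h)=e^{-\theta^2/2}\cosh(\theta x)$ with $x\sim h\sqrt{\pi/2}$, so $\beta=2$. In the Laplace model, $g_1(t)=e^{-\theta}(1+t^{-2})/2$ for $t\ge e^{-\theta}$, so $\beta=1$.

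**Student model.** The likelihood ratio at $x$ is $e^{-\theta^2/2}\,\mathbb Ee^{\theta yS}$, where $y=x/\sqrt{\nu+x^2}$ and $S^2$ is chi-squared with $\nu+1$ degrees of freedom. Its first two derivatives in $y$ are positive.

For two-sided tests, $g_1(1-h)$ is the even part of this function at a point $y\sim c'h$, so $\beta=2$. For one-sided tests, $x\to-\infty$ as $h\to0$, with $h\sim c'|x|^{-\nu}$ and $1+y\sim\nu/(2x^2)$. Hence $\beta=2/\nu$.

**One-sided Gaussian model.** Here $a=\pi_0$ and $f(h)=c_0e^{-\theta\Phi^{-1}(1-h)}$, where $c_0=(1-\pi_0)e^{-\theta^2/2}/\pi_0$. For $r=c_0e^{-\theta z}$ and $z\to\infty$,
$$A_j(r)=r^j\int_0^\infty(1-e^{-\theta y})^j\Phi'(z+y)\,dy\asymp r^je^{-z^2/2}z^{-j-1}.$$
Equation (2) gives $(z+2\theta)^2=2\log m+O(\log\log m)$, so $z=\sqrt{2\log m}-2\theta+o(1)$. Finally, $\sigma_m^2=A_2(r_m)/(r_mA_1(r_m))\asymp1/z$.

## Appendix B. Properties of window estimators

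**Proof of Proposition 4.** Let there be $m_0\ge1$ true null hypotheses, and fix one of them, $i$. Let $\hat\pi^{(i)}$ and $R^{(i)}$ be computed with $p_i$ replaced by 0.

If $i$ is rejected, then $p_i\le1-w_0$, so this replacement changes neither $\hat\pi$ nor $R_m$. In that case $p_i\le\alpha R^{(i)}/(m\hat\pi^{(i)})$. Integrating over $p_i$ gives
$$\mathbb E\frac{\mathbf 1\{i\in\mathcal R\}}{R_m\vee1}\le\frac\alpha m\,\mathbb E\frac1{\hat\pi^{(i)}}.$$

Now set $p_i=0$ and condition on the non-null $p$-values. Let $N^0(h)$ count the other null $p$-values above $1-h$. Given $N^0$ at $w_0,\dots,w_J,w$, the rescaled null points in the window are independent and uniform. The monotonicity of $\Psi$ and the definition of $C$ therefore yield
$$\mathbb E\frac1{\hat\pi^{(i)}}\le m\,\mathbb E\frac w{1+N^0(w)}.$$

We have $\mathbb E[1/(1+\mathrm{Bin}(n,p))]\le1/((n+1)p)$. Hence $h/(1+N^0(h))$ is a supermartingale as $h$ decreases, starting from $1/m_0$ at $h=1$. Optional stopping at $w_J$, followed by one step from $w_J$ to $w$, gives $\mathbb E[w/(1+N^0(w))]\le1/m_0$. Summing over $i$ concludes the proof. ∎

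**Lemma 10.** *Let $Q(s)$ count the points below $s$ among $n\le m$ independent points with a common continuous law. For large $m$, with probability at least $1-m^{-3}$,*
$$\big|\sqrt{Q(s)}-\sqrt{\mathbb EQ(s)}\big|\le3\sqrt{\log m}\quad\text{for all }s.$$

**Proof.** Chernoff's bound and the inequality $x\log(x/\mu)-x+\mu\ge(\sqrt x-\sqrt\mu)^2$ show that, for fixed $s$, the left side exceeds $t$ with probability at most $2e^{-t^2}$. Apply this with $t=3\sqrt{\log m}-1$ at $n+1$ points where $\mathbb EQ(s)=0,1,\dots,n$. Monotonicity extends the bound to all $s$, at the cost of adding 1. ∎

The next two lemmas concern (4) with deterministic sequences of parameters and counts. They thus hold uniformly on any events on which their assumptions hold uniformly.

**Lemma 11 (Normalizing constant).** *If $b\le1$, then $C\le1+b+O(m^{-2})$. If*
$$b\to0,\qquad\Delta\to0,\qquad r/\Delta\to0,\qquad Mr\bar u\to1,\tag{7}$$
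*then $C=1+o(r)$.*

**Proof.** Evaluate $\Psi$ at $n<M$ uniform points. By Lemma 10, with probability at least $1-m^{-3}$,
$$V\ge(\sqrt n+5\sqrt{\log m})^2,\quad\text{and hence}\quad V\ge(n+1)(1+\Delta).$$
Since $\Psi\ge1/2$, the complementary event contributes $O(m^{-2})$ to $C$. On the good event,
$$\Psi\ge\min\{\bar M(1+Y),\ (n+1)(1+\Delta)\}.$$
As $n+1\le\bar M(1+b)$, the first claim follows.

Assume (7). Since $Mr^2\ge Mr\bar u$, we have $m^{-2}=o(r)$. Write $n+1=\bar M(1+rs)$, so that $rs\le b$. If $s\le0$, then $(n+1)/\Psi\le1$ on the good event. If $s>0$, it suffices to bound
$$I=\mathbb E\frac{1+rs}{1+\min(Y,rs+\Delta)}.$$

With $\gamma=\bar Mr\log(1+\bar u)\to1$, we have
$$y:=\mathbb EY=re^{\gamma(s-1)}/(1+\bar u).$$
Using $u^2\le ru$ and $1/(1+u)\le1-u+u^2$, we get, for large $m$,
$$\mathbb EY^2\le y^2(1+r\bar u)^M\le3y^2,\qquad\mathbb E\frac1Y\le\frac{(1+(1+r)r\bar u)^M}{y}\le\frac3y.$$

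Fix $s_0\ge1$. For $s\ge s_0$, Markov's inequality gives
$$I\le1+rs\,\mathbb P(Y<rs)\le1+3r^2s^2/y\le1+6rs^2e^{-(s-1)/2}.$$
For $0<s\le s_0$, use $1/(1+\min(Y,\Delta))\le1-Y+2Y^2/\Delta$. Uniformly in this range,
$$I\le1+rs-y+12y^2/\Delta=1+r(s-e^{s-1})+o(r)\le1+o(r).$$
Letting $s_0\to\infty$ completes the proof. ∎

From now on, write
$$B(h)=\frac1h\int_0^hf,\qquad X(h)=\frac{N(h)}{\mathbb EN(h)}-1,$$
so that $\mathbb EN(h)=mah(1+B(h))$. As $h$ decreases, $X(h)$ is a centered martingale with variance $1/\mathbb EN(h)-1/m$.

**Lemma 12 (Expansion of the estimator).** *Assume (7), $X(w)\to0$ and $b-B(w)=o(r)$. Assume also that $r-f(wx)=u(x)+o(r)$ uniformly on $\{u>0\}$. Put $s_1=M\bar u^2$ and $s_2=M\int u^2$. Conditionally on the counts, for each fixed real $t$,*
$$\mathbb E(Y/r)^t=\exp\{-ts_2+\tfrac12t(t-1)(s_2-s_1)+o(1)\}.\tag{8}$$
*Moreover, the variable*
$$D'=\frac{C\min\{\bar M(1+Y),M(1+\Delta)\}}{maw}-1$$
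*tends to 0 uniformly, and $\mathbb E(D'-X(w)-Y)^2=o(r^2)$ conditionally on the counts.*

**Proof.** Given the counts, the $M-1$ points $x_i$ are independent with density $(1+f(wx))/(1+B(w))$. Let $\mu_j=\mathbb Eu(x_1)^j$. Since $M\bar u=O(1/r)$,
$$M\mu_1=\bar M(1+o(r))\int u\,(1+r-u+o(r))=\bar M(1+r)\bar u-s_2+o(1).$$
Similarly, $M\mu_2=s_2+o(1)$ and $M\mu_1^2=s_1+o(1)$. Expand to second order in
$$\log\mathbb E(Y/r)^t=(M-1)\log\mathbb E(1+u(x_1))^t-t\bar M(1+r)\log(1+\bar u).$$
The remainder is $O(Mr^2\bar u+\bar u)=o(1)$. The other terms are
$$tM\mu_1+\tfrac12t(t-1)M\mu_2-\tfrac12t^2M\mu_1^2-t\bar M(1+r)\bar u+\tfrac12ts_1+o(1),$$
which gives (8).

Let $Y'=\min\{Y,(1+b)(1+\Delta)-1\}$. By Lemma 11 and $1/M=O(r^2)$,
$$1+D'=(1+X(w))(1+Y')(1+o(r)).$$
We have $Y'\to0$ uniformly, and $0\le Y-Y'\le Y^2/\Delta$. By (8) with $t=4$, the $L^2$ norm of $Y^2/\Delta$ is $O(r^2/\Delta)=o(r)$. The remaining claims follow. ∎

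## Appendix C. Asymptotic properties of plug-in procedures

### C.1 Proof of Proposition 5

Let $\widehat\Gamma_j(t)=m^{-1}\#\{i:H_i=j,\ p_i\le t\}$ and $\zeta=\sum_{j=0,1}\|\widehat\Gamma_j-\mathbb E\widehat\Gamma_j\|_\infty$. The Dvoretzky-Kiefer-Wolfowitz inequality gives $\mathbb E\zeta^2=O(1/m)$.

Fix $t_0\in(0,\tau)$, so that $G(t_0)>at_0/\alpha$. For small $\varepsilon>0$ and large $m$, on the event $\{|D|\le\varepsilon,\ \zeta\le\varepsilon\}$ we have
$$t_0\le\hat\tau\le\frac{\alpha}{a(1-\varepsilon)}<1-w_0 .$$
By maximality, $\widehat G(\hat\tau)=\hat\pi\hat\tau/\alpha$. Hence
$$\mathrm{FDP}_m=\frac q{1+D}+O(\zeta),\qquad\Pi_m=G_1(\hat\tau)+O(\zeta),\qquad\frac{G(\hat\tau)}{\hat\tau}=\frac a\alpha(1+D)+O(\zeta).$$

The function $G(t)/t$ is non-increasing and $C^1$, with derivative $-a/(\alpha\chi)<0$ at $\tau$. After decreasing $\varepsilon$, local inversion gives $\hat\tau=\tau-\chi D+o(D)+O(\zeta)$. This proves the bound on the event considered.

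Outside that event, the left side of the bound is $O(1+|D|)=O(|D|+\zeta)$. The equality $a=g(1)$ was not used. ∎

We shall use the following consequence. Suppose that $g$ is not flat and that $D\to0$ uniformly on events $\Omega$ with $\mathbb P(\Omega^c)=o(r_m^2)$. Suppose also that $\mathbb E[D^2\mathbf 1_\Omega]=O(r_m^2)$. Since $\mathrm{FDP}_m$ and $\Pi_m$ are bounded and $1/m=o(r_m^2)$,
$$\mathcal E_m=\mathbb E[D^2\mathbf 1_\Omega]+o(r_m^2),\qquad\mathcal S_m\le\mathcal E_m+o(r_m^2).\tag{9}$$

### C.2 Proof of Theorem 6(2)

In (4), take $J=0$, $V\equiv\infty$ and
$$w=w_0=\sqrt{A_0(r_m)},\quad r=r_m,\quad u(x)=(r_m-f(wx))_+,\quad b=B(w),\quad\Delta=\sqrt{r_m}.$$
For the finitely many $m$ with $w=1$, use the BH procedure. Proposition 4 gives strong validity.

We have $\int u^j=A_j(r_m)/w$. Since $h_m\le w^2$,
$$\mathbb EX(w)^2\le1/(maw)=r_m^2h_m/w\le r_m^2w.$$
The event $\Omega=\{|X(w)|\le w^{1/4}\}$ therefore has a complement of probability $o(r_m^2)$.

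On $\Omega$, we have $M\sim maw$. By (2), the assumptions of Lemma 12 hold, with $s_2=\sigma_m^2+o(1)$ and $s_1\sim h_m/w\to0$. Here $D=D'$, so (8) with $t=2$ gives $\mathbb E[D^2\mathbf 1_\Omega]\sim r_m^2e^{-\sigma_m^2}$. The result follows from (9), together with part 1 for the lower bound on $\mathcal S_m$. ∎

### C.3 Proof of Theorem 7

Strong validity follows from Proposition 4. Let $\Omega$ be the event of Lemma 10 for the process $N$. Suppose $j\geq1$ and $mw_j/\log m\to\infty$. If the inequality of that lemma holds at $w_{j-1}$ and $w_j$, then $M_j\sim maw_j$ and
$$d_j\sqrt{M_j}=(1+o(1))\sqrt{maw_j}\,\big(B(2w_j)-B(w_j)\big)+O(\sqrt{\log m}).\tag{10}$$

**Part 1.** Let $r'=r_{m/\log m}$ and $h'=h_{m/\log m}$. Then $r'\to0$, $mah'r'^2=\log m$, and $B\le r'$ on $(0,h']$. We work on $\Omega$.

Let $j\ge1$ be the first index with $2w_j\le h'$. Since $w_j\ge\min(w_1,h'/4)$, (10) applies. It gives $d_j\sqrt{M_j}=O(\sqrt{\log m})=o(\ell_m)$, so $J\le j$.

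If $J=1$, the default values are used. If $J\ge2$, then $w_J\ge h'/4$, and so $b\le\Delta=O(r')$. In both cases $w\ge\underline w:=h'/(4\log m)$, and Lemma 11 gives
$$\hat\pi/a=(1+O(r'))\,\min(M,V)/(maw).$$

Let $X^*=\sup_{\underline w\le h\le w_0}|X(h)|$. Doob's inequality gives $\mathbb E(X^*)^2\le4/(ma\underline w)=16r'^2$. Furthermore,
$$\frac M{maw}=(1+B(w))(1+X(w))+O(r'^2),\qquad\frac V{maw}=\inf_{0<h\le w}\frac{(\sqrt{N(h)}+8\sqrt{\log m})^2}{mah}.$$
Both ratios are at least $1-X^*$. If $w\le h'$, the first is at most $1+O(r'+X^*)$. If $w>h'$, taking $h=h'$ shows that the second is at most $(\sqrt{1+r'}+11r')^2$.

Thus $|D|=O(r'+X^*)$ on $\Omega$. Since $r'^2\ge(\log m)/m$, Proposition 5 gives the risk bounds. It also gives $\Pi_m\to\Pi_\infty>0$ in probability, hence non-degeneracy.

**Part 2.** Let $\Omega'\supset\Omega$ be the event that the inequality of Lemma 10 holds at $w_0,\dots,w_J,w$. It is determined by the counts. The estimates in Steps 1 and 2 are uniform on $\Omega'$.

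*Step 1: the stopping time.* Under (Pow), $B(h)\sim ch^\beta/(\beta+1)$. Put
$$t_j=\sqrt{maw_j}\,(2^\beta-1)\,c\,w_j^\beta/(\beta+1).$$
This sequence decreases geometrically, and $t_1/\ell_m\to\infty$. Let $j^*$ be the first index with $t_j\le\ell_m/2$. For $j\le\min(J,j^*)$, (10) gives $d_j\sqrt{M_j}\sim t_j$. Therefore $2\le J\le j^*$ and $t_J\asymp\ell_m$. It follows that
$$w_J\asymp(\ell_m^2/m)^{1/(2\beta+1)},\qquad d_J\sim\frac{(2^\beta-1)\,c\,w_J^\beta}{\beta+1},\qquad\hat\beta=\beta+O(1/\log m).$$

*Step 2: the parameters.* Writing $h^{\hat\beta}=d_J(h/w_J)^{\hat\beta}$ shows that $\hat f(h)\sim ch^\beta$ uniformly on $[w_J/\log m,w_J]$.

Let $h^\circ=(r_m/c)^{1/\beta}$. By (3), $mah^\circ r_m^2\to1+1/\beta$. The ratio $w_J/h^\circ\asymp\ell_m^{2/(2\beta+1)}$ tends to infinity and is $o(\log m)$. Consequently,
$$\hat h\sim h^\circ,\qquad r\sim r_m,\qquad b\sim B(w)\asymp r_m,\qquad\frac{r^2}{\Delta^2}\asymp\frac{w_J}{h^\circ\log m}\to0.$$
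So the default values are not used. Also $\Delta\to0$, $X(w)\to0$ and $Mr^2\to\kappa(1+1/\beta)$. Integrating $u$ and $u^2$ gives $Mr\bar u\to1$, $s_1\to\rho$ and $s_2\to\sigma^2$. On $\{u>0\}$, we have $f(wx)=r(\kappa x)^{\hat\beta}+o(r)$. Lemma 12 therefore applies.

*Step 3: the cap $V$.* On $\Omega$, we have $\sqrt V\ge\sqrt{maw}+5\sqrt{\log m}$. Since $\sqrt{maw}\,B(w)=O(1)$, we also have $\sqrt M\le\sqrt{maw}+4\sqrt{\log m}$. Hence $V\ge M(1+\Delta)$, and $D=D'$ on $\Omega$.

*Step 4: the limit.* There are deterministic $w^\pm\sim\kappa h^\circ$ such that $w^-\le w\le w^+$ on $\Omega'$. By Doob's inequality,
$$\mathbb E\sup_{w^-\le h\le w^+}(X(h)-X(w^+))^2\le\frac4{\mathbb EN(w^-)}-\frac4{\mathbb EN(w^+)}=o(r_m^2).$$
The standardized binomial variable $X(w^+)/r_m$ is centered, has variance tending to $\rho$, and is asymptotically Gaussian. Hence $X(w)\mathbf 1_{\Omega'}/r_m$ converges to $\sqrt\rho\,Z_1$ in law, together with its first two moments.

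By (8), the conditional law of $\log(Y/r_m)$ given the counts tends to $\mathcal N(-(3\sigma^2-\rho)/2,\ \sigma^2-\rho)$. The first two conditional moments of $Y/r_m$ tend to $e^{-\sigma^2}$ and $e^{-\sigma^2-\rho}$. These limits do not depend on the counts, which determine $X(w)$.

Lemma 12 now gives the stated limit law for $D/r_m$, and $\mathbb E[D^2\mathbf 1_\Omega]\sim(\rho+e^{-\sigma^2-\rho})r_m^2$. Proposition 5 and (9) conclude the proof, since $\rho e^{\sigma^2}\le e/\kappa$. ∎

## Appendix D. Lower bounds

For an arbitrary procedure, put
$$T=\frac1{R_m\vee1}\sum_{i\in\mathcal R}\frac a{g(p_i)}\in[0,1],\qquad\Lambda=\frac{\alpha-T}{\alpha r_m}.$$
Given the $p$-values and the randomization, the $H_i$ are independent, with $\mathbb P(H_i=0\mid p_i)=\pi_0/g(p_i)$. The conditional mean of $\mathrm{FDP}_m$ is thus $\pi_0T/a$, and Jensen's inequality gives
$$\mathcal E_m\ge\mathbb E(T/\alpha-1)^2=r_m^2\,\mathbb E\Lambda^2.\tag{11}$$

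### D.1 Proof of Theorem 6(1)

**Lemma 13.** *Let $g$ be non-flat. There are variables $L\ge0$ with $\mathbb EL^2\le e^{\sigma_m^2}$ and $\mathbb EL^4=O(1)$ that have the following property. If a valid procedure is non-degenerate and satisfies $\mathbb E\Lambda_+^2=O(1)$ along a subsequence, then $\mathbb E[\Lambda L]\ge1-o(1)$ along that subsequence.*

**Proof.** Write $r=r_m$ and $A_j=A_j(r)$. Define the density
$$\tilde g=\frac{\max\{g,a(1+r)\}}{1+aA_1},$$
and let $L=\prod_i(\tilde g/g)(p_i)$. The variable $\eta=(\tilde g/g)(p_1)-1$ is centered, and $|\eta|\le r$. Since $g\ge a$,
$$1+\mathbb E\eta^2\le\frac{1+2aA_1+aA_2}{(1+aA_1)^2}\le1+\frac{\sigma_m^2}m.$$
For $r\le1$, it follows that $\mathbb E(1+\eta)^4\le1+11/m$. This gives both moment bounds.

Every positive $\pi'<\tilde g(1)$ is an admissible null proportion for the mixture density $\tilde g$. Applying validity and letting $\pi'\uparrow\tilde g(1)$, we obtain
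$$\mathbb E\Big[\frac L{R_m\vee1}\sum_{i\in\mathcal R}\frac{\tilde g(1)}{\tilde g(p_i)}\Big]\le\alpha.$$
Let $S=\{g<a(1+r)\}$, and let $W$ be the fraction of rejected $p$-values that lie in $S$. We have
$$\frac{\tilde g(1)}{\tilde g}=\min\Big\{1,\frac{(1+r)a}g\Big\}\ge\frac{(1+r)a}g-r\mathbf 1_S.$$
Hence $\mathbb E[L((1+r)T-rW)]\le\alpha$. Since $\mathbb EL=1$, this reads
$$\alpha\,\mathbb E[\Lambda L]\ge\mathbb E[LT]-\mathbb E[LW].$$

By the Cauchy-Schwarz inequality, $\mathbb E[LT]\ge\alpha-\alpha r\|L\|_2\|\Lambda_+\|_2=\alpha-o(1)$. The expected number of $p$-values in $S$ is at most $ma(1+r)A_0=o(m)$. Non-degeneracy thus gives $W\to0$ in probability. As $W\le1$, we get $\mathbb E[LW]\to0$. ∎

**The FDP.** It suffices to consider subsequences along which $\mathcal E_m\le r_m^2$. By (11) and Lemma 13,
$$1-o(1)\le\mathbb E[\Lambda L]\le e^{\sigma_m^2/2}\sqrt{\mathcal E_m}/r_m,$$
which is the claim.

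**The power.** It suffices to consider subsequences along which $\mathcal S_m\le r_m^2$. The procedure is then non-degenerate along them. Let $\bar\alpha=a/g(\tau)>\alpha$. As in the Neyman-Pearson argument of Sun and Cai (2007),
$$R_m(\bar\alpha-T)\le\sum_{i\le m}\big(\bar\alpha-a/g(p_i)\big)_+.$$
The right side has mean $mG(\tau)(\bar\alpha-\alpha)$ and variance $O(m)$. The number of true rejections has conditional mean $R_m(1-\pi_0T/a)$ and conditional variance at most $m$. Finally, $\sum_iH_i$ is binomial. Therefore, on $\{T\le\alpha\}$,
$$\Pi_m\le F(T)+\xi_m',\qquad F(t)=\frac{G(\tau)(\bar\alpha-\alpha)(1-\pi_0t/a)}{(1-\pi_0)(\bar\alpha-t)},$$
where $\|\xi'_m\|_2=O(m^{-1/2})=o(r_m)$. This gives
$$\big\|(F(\alpha)-F(T))\mathbf 1_{\{T\le\alpha\}}\big\|_2\le\chi g_1(\tau)\sqrt{\mathcal S_m}+o(r_m),\tag{12}$$
because $F(\alpha)=\Pi_\infty$. Direct computation also shows that $F'(\alpha)=\chi g_1(\tau)/\alpha$, and that $F'$ is bounded away from 0 on $[0,\alpha]$.

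Thus $\mathbb E\Lambda_+^2=O(1)$, and Lemma 13 applies. The event $\mathcal A=\{\Lambda>r_m^{-1/2}\}$ has probability tending to 0, so
$$\mathbb E[\Lambda L\mathbf 1_{\mathcal A}]\le\|\Lambda_+\|_2\|L\|_4\,\mathbb P(\mathcal A)^{1/4}\to0.$$
It follows that $\|\Lambda_+\mathbf 1_{\mathcal A^c}\|_2\ge(1-o(1))e^{-\sigma_m^2/2}$. On $\mathcal A^c\cap\{\Lambda\ge0\}$, we have $F(\alpha)-F(T)=(1+o(1))\chi g_1(\tau)r_m\Lambda$ uniformly. Substituting in (12) proves the claim. ∎

### D.2 Proof of Theorem 8

Fix $g\in\mathcal G$, and positive sequences $d,v\to0$. Let $\psi$ be continuous and non-increasing on $[0,\infty)$, with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. Define
$$g_m(1-h)=\frac{g(1-h)-ad\,\psi(h/v)}{z_m},\qquad z_m=1-adv\int\psi.$$
Then $g_m\to g$ uniformly, and $g_m\in\mathcal G$ for large $m$. Below, $a$, $q$ and $T$ refer to $g$.

**Lemma 14.** *Suppose that $\mathbb P_{g_m}(R_m\ge cm)\ge1/2$ for some $c>0$, and that*
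$$e^{2md^2v}\,\mathbb P_g\big(T>\alpha(1+d/2)\big)\to0.$$
*Then $\mathcal E_m(g_m)\ge d^2/9$ for large $m$.*

**Proof.** We have $\int g_m^2/g\le(2z_m-1+ad^2v)/z_m^2\le1+2d^2v$. By the Cauchy-Schwarz inequality, $\mathbb P_{g_m}(T>\alpha(1+d/2))\to0$.

Under $g_m$, the conditional mean of $\mathrm{FDP}_m$ is at most $(\pi_0/a)(T+2dN(v)/(R_m\vee1))$, and $N(v)=o_P(m)$. With probability at least $1/2-o(1)$, this mean is therefore at most $q(1+d/2+o(d))$. The target under $g_m$ is
$$\pi_0\alpha/g_m(1)=q(1+d+o(d)).$$
Jensen's inequality gives $\mathcal E_m(g_m)\ge(1/8-o(1))d^2$. ∎

For fixed $m$, the quantities $r_m$, $\mathcal E_m$ and $\mathbb P(R_m\ge cm)$ are continuous on $\mathcal G$. Indeed, uniform convergence of densities implies convergence of the laws in total variation.

**Part 1.** The flat densities are dense in $\mathcal G$, as one sees by normalizing $\max(g,g(1)+\varepsilon)$. They also form a meager set, being the union of the closed nowhere dense sets $\{g(1-1/n)=g(1)\}$.

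Let $\mathcal F_n$ be the closed set of those $g$ such that, for all $m\ge n$,
$$\mathbb P_g(R_m\ge m/n)\ge1/2,\qquad\mathcal E_m(g)\le(\pi_0/200)\,r_m(g)^2\log m.$$
It suffices to show that $\mathcal F_n$ has empty interior. Otherwise its interior contains a flat $g$, and $\mathcal E_m(g)=O((\log m)/m)$.

Take $\psi=1$ on $[0,1/2]$, $v=m^{-1/2}$ and $d^2=(\log m)/(8mv)$. Then $g_m\in\mathcal F_n$ for large $m$, and $e^{2md^2v}=m^{1/4}$. By (11),
$$\mathbb P_g\big(T>\alpha(1+d/2)\big)\le4\mathcal E_m(g)/d^2=O(m^{-1/2}).$$
Lemma 14 gives $\mathcal E_m(g_m)\ge d^2/9$. But $g_m$ is constant on $[1-v/2,1]$, so
$$r_m(g_m)^2\le\frac2{\pi_0mv}=\frac{16d^2}{\pi_0\log m}.$$
Hence $\mathcal E_m(g_m)\ge(\pi_0/144)\,r_m(g_m)^2\log m$, a contradiction.

**Part 2.** The densities in question are those $g\in\mathcal G$ of the form $g(1-h)=g(1)+h^\beta\phi(h)$, with $\phi$ continuous and positive on $[0,1]$. With the uniform distance between the functions $\phi$, they form an open subset of a complete metric space.

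Suppose a procedure as in the statement exists. This space is then covered by the closed sets
$$\mathcal F'_n=\{g:\ \mathbb P_g(R_m\ge m/n)\ge1/2\text{ and }\mathcal E_m(g)\le2r_m(g)^2\text{ for all }m\ge n\}.$$
By Baire's theorem, one of them has an interior point $g$. At $g$, (11) and Lemma 13 give
$$\mathbb E(\Lambda-e^{-\sigma_m^2}L)^2\le e^{-\sigma_m^2}-2e^{-\sigma_m^2}+e^{-\sigma_m^2}+o(1)\to0.$$
Since $L\ge0$, we obtain $\mathbb P_g(T>\alpha(1+r_m(g)))\to0$.

Take $\psi(x)=(1-x^\beta)_+$, $d=9r_m(g)$ and $v=c_1m^{-1/(2\beta+1)}$. By (3), $md^2v$ is bounded. The function $\phi$ associated with $g_m$ is
$$\big(\phi(h)+ad\min(h^{-\beta},v^{-\beta})\big)/z_m,$$
and $dv^{-\beta}=O(c_1^{-\beta})$. Choose the constant $c_1$ large. For large $m$, we then have $g_m\in\mathcal F_n'$, and the function $f$ of $g_m$ is at most twice that of $g$. By (2), the latter property gives $r_m(g_m)\le2r_m(g)$. Lemma 14 now yields
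$$\mathcal E_m(g_m)\ge9r_m(g)^2>2r_m(g_m)^2,$$
a contradiction. ∎

### D.3 Proof of Proposition 2

The space $\mathcal D$ is open in a closed affine subspace of the Fréchet space $C^\infty[0,1]$, so it is a Baire space. The set in the statement is contained in the union of the sets
$$\mathcal D_n=\{g:\ \mathbb P_g(\sqrt m\,|\hat\pi_m-g(1)|>n)\le1/4\text{ for all }m\},$$
which are closed by Fatou's lemma.

Suppose that $g$ is an interior point of $\mathcal D_n$. Choose a smooth $\varphi$ with $\int\varphi=0$, $\varphi(1)=3n$ and $\int\varphi^2/g\le1/2$. Then $g_m=g+\varphi/\sqrt m$ belongs to $\mathcal D_n$ for large $m$.

The events $\{\sqrt m|\hat\pi_m-g(1)|\le n\}$ and $\{\sqrt m|\hat\pi_m-g_m(1)|\le n\}$ are disjoint. They have probability at least $3/4$ under $g$ and $g_m$ respectively. The laws of the two samples are therefore at total variation distance at least $1/2$. But their chi-squared divergence is at most $e^{1/2}-1<1$, so this distance is less than $1/2$. Hence each $\mathcal D_n$ is nowhere dense. ∎
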